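\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rk}{\medskip\noindent{\bf Remark} }
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{ques}[theo]{Question}

\begin{document}
\title{Optimal Comparison Geometry for the Bakry-Emery Ricci Tensor with Bounded Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best upper bound for the weighted mean curvature of geodesic spheres when the $\infty$-Bakry-Emery Ricci tensor is bounded below and $|f|\le k$. The bound is explicit and covers every dimension, curvature bound and radius. It yields the optimal volume comparison for annuli and, in dimensions $n\ge3$, the optimal Myers' theorem. For $\Ric_f\ge0$ we also find the best exponent in the volume comparison for balls. Rotationally symmetric examples show that none of these estimates can be improved.
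\end{abstract}

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold, $n\ge2$, carrying the measure $e^{-f}dvol_g$ for a smooth function $f$. Its Bakry-Emery Ricci tensor \cite{BE} is
\[ \Ric_f=\Ric+\Hess f. \]
Fix $p\in M$, let $r$ be the distance from $p$, and put $m=\Delta r$ and $m_f=m-\partial_rf$. We write $\vol_f$ for the weighted volume and $\vol^n_H(r)$ for the volume of an $r$-ball in the simply connected $n$-dimensional space of curvature $H$. Let $\sn_H$ solve $\sn_H''+H\sn_H=0$ with $\sn_H(0)=0$, $\sn_H'(0)=1$, and set $\ct_H=\sn_H'/\sn_H$.

Wei and Wylie \cite{WW} showed that the classical comparison theorems survive when $\Ric_f\ge(n-1)H$ and $|f|\le k$. Their main estimate is
\begin{equation}\label{WW}
m_f(r)\le (n+4k-1)\,\ct_H(r),
\end{equation}
where $r\le\pi/(4\sqrt H)$ if $H>0$. It gives volume comparison with a model of dimension $n+4k$. For $H>0$ they also proved $\sqrt H\,\diam_M\le\pi+4\kappa$, where, here and below,
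\[ \kappa=\frac{k}{n-1}>0. \]
The diameter bound was lowered for large $k$ by Limoncu \cite{Lim}, and then by Tadano \cite{Tad} to $\sqrt{\pi^2+8\pi\kappa}$. See Wu \cite{Wu} for a recent estimate by $\mu$-bubbles. For $H=0$, Yang \cite{Yang} showed that the weighted volume grows with degree at most $n$; see also \cite{MW}. Wylie and Yeroshkin \cite{WY} proved sharp comparisons for a different tensor, in terms of a reparametrized distance.

In this paper we find the optimal form of (\ref{WW}) and of its main consequences. We first describe the comparison function $\mu_H$, which also depends on $\kappa$. For $H>0$ we set $\mu_H(r)=\sqrt H\mu_1(\sqrt H r)$, so we may suppose $H\le0$ or $H=1$. Put
\[
E(c,s)=\frac{cs}2-\frac14\log(1+2cs)-\frac{Hs^2}2,\qquad F(c,s)=\frac{c(1+cs)}{1+2cs}-Hs,
\]
and let $s(c)$ be the least $s>0$ with $|E(c,s)|=2\kappa$. Define $\tau>0$, $\alpha$ and $D$ by
\begin{equation}\label{D}
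\sinh2\tau-2\tau=8\kappa,\qquad \alpha=\arctan e^{-\tau},\qquad D=2\sinh\tau+4\alpha .
\end{equation}
When $H\le0$, the graph of $\mu_H$ over $(0,\infty)$ is arc (i) below with $0<a<\infty$. When $H=1$, its graph over $(0,D)$ consists of arc (i) with $0<a\le\alpha$, followed by arcs (ii)--(v).
\begin{itemize}
\item[(i)] $r=a+s(c)$ and $\mu_H=F(c,s(c))$, where $c=\ct_H(a)$.
\item[(ii)] $\mu_1=\tan(D/2-r)$ for $D/2-\alpha\le r\le D/2$.
\item[(iii)] $\mu_1=D/2-r$ for $D/2\le r\le D/2+2\sqrt\kappa$.
\item[(iv)] $r=D/2+\beta+s(c)$ and $\mu_1=F(c,s(c))$, where $c=-\tan\beta$, $0\le\beta\le\alpha$.
\item[(v)] $\mu_1=-\cot(D-r)$ for $D-\alpha\le r<D$.
\end{itemize}
We check in Section~\ref{sec-mean} that this defines a continuous function.

\begin{theo}[Mean Curvature Comparison]\label{mean}
Suppose that $\Ric_f(\partial_r,\partial_r)\ge(n-1)H$ and $|f|\le k$ along a minimal geodesic segment from $p$. If $H>0$ the segment is shorter than $D/\sqrt H$. For every $H$, at all interior points of the segment,
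\begin{equation}\label{mean-ineq}
m_f(r)<(n-1)\,\mu_H(r).
\end{equation}
For $H=0$ this reads
\begin{equation}\label{mean0}
m_f(r)<\frac{(q+1)^2}{4q}\cdot\frac{n-1}{r},\qquad\text{where } q>1,\quad q-1-\log q=8\kappa .
\end{equation}
\end{theo}

Let $A(p,r_1,r)=B(p,r)\setminus B(p,r_1)$, and let $\A_*$ be a positive function with $\A_*'/\A_*=(n-1)\mu_H$.

\begin{theo}[Volume Comparison]\label{vol}
Suppose that $|f|\le k$ and that $\Ric_f(\partial_r,\partial_r)\ge(n-1)H$ along all minimal geodesics from $p$.

a) If $0\le r_1<r\le R$ and $r_1\le R_1<R$ (with $R\le D/\sqrt H$ if $H>0$), then
\[
\frac{\vol_f(A(p,R_1,R))}{\int_{R_1}^R\A_*}\le\frac{\vol_f(A(p,r_1,r))}{\int_{r_1}^r\A_*}.
\]

b) If $0<r<R$ (with $R\le\pi/(2\sqrt H)$ if $H>0$), then
\[
\frac{\vol_f(B(p,R))}{\vol_f(B(p,r))}\le e^{4k}\,\frac{\vol^n_H(R)}{\vol^n_H(r)}.
\]

c) If $H=0$, then $r^{-N}\vol_f(B(p,r))$ is nonincreasing, where $N=N(n,k)<n+4k$ is the number (\ref{N}) determined by the system (\ref{system}).
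\end{theo}

\begin{theo}[Myers' Theorem]\label{myers}
If $\Ric_f\ge(n-1)H>0$ and $|f|\le k$, then $M$ is compact and
\[
\diam_M<\frac{2\sinh\tau+4\arctan e^{-\tau}}{\sqrt H},\qquad\text{where }\ \sinh2\tau-2\tau=\frac{8k}{n-1}.
\]
\end{theo}

\begin{theo}[Optimality]\label{opt}
Let $n\ge2$, $k>0$ and $H\in\mathbb R$. Under the hypotheses of Theorems \ref{mean} and \ref{vol} the following hold.

a) For each $r$ in the domain of $\mu_H$, the supremum of $m_f(r)$ is $(n-1)\mu_H(r)$.

b) If a positive $C^1$ function $\mathcal B$ can replace $\A_*$ in Theorem \ref{vol}a, then $\mathcal B'/\mathcal B\ge\A_*'/\A_*$. Neither $e^{4k}$ in Theorem \ref{vol}b nor $N$ in Theorem \ref{vol}c can be lowered.

If $n\ge3$, these statements remain true among metrics on $S^n$ with $\Ric_f\ge(n-1)H$ in all directions and $|f|\le k$. For $H>0$ the supremum of the diameters of such metrics is $D/\sqrt H$.
\end{theo}

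\Rk{\bf 1} For $H=0$ the effective dimension in (\ref{mean0}) is
\[ N_1=n+(n-1)\frac{(q-1)^2}{4q}. \]
Since $2\log q<q-1/q$, we have $N_1<n+4k$. Moreover $N_1\sim2k$ as $k\to\infty$. Thus (\ref{WW}) is not sharp for any $k>0$, and for large $k$ it is off by a factor of two. Similarly $D\sim4\sqrt\kappa$, while Tadano's bound is asymptotic to $\sqrt{8\pi\kappa}$.

\Rk{\bf 2} For $H=0$, an estimate of the type in Theorem \ref{vol}b is due to Yang \cite{Yang}. We include this part for the optimality of its constant. The other case of the comparison in \cite{WW}, where $\partial_rf$ is bounded below, already has an equality case and is not discussed here.

\Rk{\bf 3} The proof in \cite{WW} multiplies the Riccati inequality by $\sn_H^2$ and integrates by parts. Our starting point is the same, but the multiplier is adapted to the extremal potential, as in the duality theory of obstacle problems. The extremal potential is not constant: it passes between the values $k$ and $-k$ along intervals on which the multiplier is linear.

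\medskip
Section~\ref{sec-mean} contains the basic integral inequality and the proof of (\ref{mean-ineq}). The volume comparisons are proved in Section~\ref{sec-vol} and Myers' theorem in Section~\ref{sec-myers}. In Section~\ref{sec-ex} we build the examples and prove Theorem~\ref{opt}. There we also show that the diameter bound need not be optimal for surfaces, and we state what remains open.

\section{Mean Curvature Comparisons}\label{sec-mean}

From now on $\nu=n-1$, and after scaling $H\le0$ or $H=1$. Along a unit speed minimal geodesic from $p$, with parameter $t$, put
\[ Y=m_f/\nu,\qquad Z=m/\nu,\qquad \Phi=f/\nu. \]
The Riccati inequality $m'\le-m^2/\nu-\Ric(\partial_r,\partial_r)$ and our hypotheses give
\begin{equation}\label{ric}
Y'\le-Z^2-H,\qquad Z=Y+\Phi',\qquad|\Phi|\le\kappa .
\end{equation}
These functions are smooth before the cut point, and $Y-1/t$ is bounded near $0$. We compare them with solutions of the corresponding equation.

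\begin{defn}
A model on $(0,T]$ consists of a Lipschitz function $\phi:[0,T]\to[-\kappa,\kappa]$ and a locally Lipschitz function $y$ on $(0,T]$ such that $y-1/t$ is bounded and, almost everywhere,
\[ y'=-z^2-H,\qquad\text{where } z=y+\phi'. \]
Its density $J$ is defined by $J'/J=\nu y$ and $J\sim t^\nu$ as $t\to0$.

A multiplier for the model is a Lipschitz function $w\ge0$ on $[0,T]$ such that $P=2wz$ is Lipschitz and $w(0)=P(0)=0$. We write $\rho=P-w'$. The multiplier is called adapted if
\[
\phi=\kappa\text{ where }P'>0,\qquad\phi=-\kappa\text{ where }P'<0,\qquad P(T)\phi(T)=-\kappa|P(T)|.
\]
\end{defn}

\begin{lemma}\label{key}
Let $w$ be a multiplier for a model on $(0,T]$, where $T$ is smaller than the length of the geodesic. Then
\begin{multline}\label{keyineq}
w(T)(Y-y)(T)+\int_0^T\rho\,(Y-y)+\int_0^Tw\,(Z-z)^2\\
\le\int_0^TP'\,(\Phi-\phi)-P(T)(\Phi-\phi)(T).
\end{multline}
If $w$ is adapted, the right side is nonpositive.
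\end{lemma}

\begin{proof}
By (\ref{ric}), $(Y-y)'\le-(Z-z)^2-2z(Z-z)$. Also $Z-z=(Y-y)+(\Phi-\phi)'$. Therefore
\[
\big(w(Y-y)\big)'+\rho\,(Y-y)+w(Z-z)^2\le-P\,(\Phi-\phi)'.
\]
Integrate, using integration by parts on the right. The terms at $0$ vanish because $Y-y$ is bounded. The last statement follows from $|\Phi|\le\kappa$.
\end{proof}

Our models are assembled from two kinds of arcs. On a \emph{contact arc}, $\phi$ is identically $\kappa$ or $-\kappa$, and $y=z$ solves $z'=-z^2-H$. A \emph{free arc} starts at a time $t_0$ where $y=z=c$, and at time $t_0+s$ it is given by
\begin{equation}\label{free}
z=\frac{c}{1+2cs},\qquad y=F(c,s)=\frac{c+z}2-Hs,\qquad\phi=\phi(t_0)-E(c,s).
\end{equation}
One checks directly that $z'=-2z^2$, $y'=-z^2-H$, and
\begin{equation}\label{dE}
\partial_sE=y-z=s\Big(\frac{c^2}{1+2cs}-H\Big),\qquad\partial_cE=\frac{cs^2}{1+2cs}.
\end{equation}
So (\ref{free}) solves the model equations.

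\begin{lemma}\label{sc}
Let $c>0$ if $H\le0$, and let $c\ge e^\tau$ or $-e^{-\tau}\le c\le0$ if $H=1$. On each of these ranges $s(c)$ is defined, continuous and decreasing, and $s(c)\to0$ as $c\to\infty$. On $[0,s(c)]$ the function $E(c,\cdot)$ increases to $2\kappa$ if $c>0$ and decreases to $-2\kappa$ if $c\le0$. For $H=1$,
\[ s(0)=2\sqrt\kappa,\qquad s(e^\tau)=s(-e^{-\tau})=\sinh\tau. \]
\end{lemma}

\begin{proof}
If $H\le0$, then $E$ increases in both variables by (\ref{dE}), and it tends to infinity with either of them. The claims follow.

Let $H=1$. For $c=e^\tau$ or $c=-e^{-\tau}$, and $s=\sinh\tau$, we have $1+2cs=c^2$. Substitution then gives
\[
E(e^\tau,\sinh\tau)=-E(-e^{-\tau},\sinh\tau)=\tfrac14(\sinh2\tau-2\tau)=2\kappa .
\]
Let $0<s<\sinh\tau$. If $c\ge e^\tau$, then $1+2cs<c^2$, so $E$ increases in both variables. If $-e^{-\tau}\le c\le0$, then $1+2cs>c^2$, so $E$ decreases in both variables. In either case $|E(c,s)|=2\kappa$ has exactly one solution in $(0,\sinh\tau]$, and this solution is continuous and decreasing in $c$. Finally, $E(0,s)=-s^2/2$, and $E(c,s)\to\infty$ as $c\to\infty$ for fixed $s>0$.
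\end{proof}

By Lemma~\ref{sc}, $r$ is a continuous increasing function of $a$ in (i) and of $\beta$ in (iv). In (i) it tends to $0$ with $a$, and for $H\le0$ it tends to infinity with $a$. The following construction shows that the five arcs join up, so $\mu_H$ is well defined and continuous.

\begin{prop}\label{models}
For each $T$ in the domain of $\mu_H$ there is a model on $(0,T]$ with $y(T)=\mu_H(T)$. It has an adapted multiplier with $\rho=0$ and $w>0$ on $(0,T]$, and $z$ is not $C^1$ on $(0,T)$.
\end{prop}

\begin{proof}
Start with the contact arc $\phi=\kappa$, $y=z=\ct_H$ on $(0,a]$. Then follow the free arc with $c=\ct_H(a)$ for time $s(c)$. It ends with $\phi=-\kappa$, and this gives (i).

Now let $H=1$ and $a=\alpha$, so that $c=e^\tau$. The free arc ends at $t=\alpha+\sinh\tau=D/2-\alpha$ with $y=z=e^{-\tau}=\tan\alpha$. Continue along the contact arc $\phi=-\kappa$, $y=z=\tan(D/2-t)$. The remaining cases arise as follows.
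\begin{itemize}
\item Stopping at $T\le D/2$ gives (ii).
\item Leaving at $D/2$ along the free arc with $c=0$, for a time at most $2\sqrt\kappa$, gives (iii).
\item Leaving at $D/2+\beta$ along the free arc with $c=-\tan\beta$, for time $s(c)$, gives (iv). This arc ends with $\phi=\kappa$.
\item For $\beta=\alpha$ the last arc ends at $t=D-\alpha$ with $y=z=-e^\tau=-\cot\alpha$. Continuing along the contact arc $\phi=\kappa$, $y=z=-\cot(D-t)$ gives (v).
\end{itemize}
In every case $|\phi|\le\kappa$ by Lemma~\ref{sc}, and $z$ is continuous and piecewise smooth.

Define $w$ by $w'=2zw$, with $w=\sn_H^2$ on $[0,a]$. Then $P=w'$ and $\rho=0$, and $P'=2w(2z^2+z')$. This vanishes on free arcs and equals $2w(z^2-H)$ on contact arcs. On the contact arcs with $\phi=\kappa$ we have $z^2>H$. Those with $\phi=-\kappa$ occur only for $H=1$, and on them $|z|\le e^{-\tau}<1$. Also $P(T)$ has the sign of $z(T)$. In (i) and (ii), $z(T)\ge0$ and $\phi(T)=-\kappa$. In (iii), $z(T)=0$. In (iv) and (v), $z(T)\le0$ and $\phi(T)=\kappa$. Hence $w$ is adapted.

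At $t=a$ the derivative $z'$ jumps from $-c^2-H$ to $-2c^2$. These differ because $c^2>H$.
\end{proof}

\begin{proof}[\bf Proof of (\ref{mean-ineq}) and (\ref{mean0})]
Lemma~\ref{key}, applied to the model of Proposition~\ref{models}, gives
\begin{equation}\label{stab}
w(T)\big(Y(T)-\mu_H(T)\big)+\int_0^Tw\,(Z-z)^2\le0 .
\end{equation}
The integral is positive, since $Z$ is smooth and $z$ is not. This proves (\ref{mean-ineq}) on the domain of $\mu_H$.

If $H=0$, put $q=1+2cs(c)$. The equation $E=2\kappa$ becomes $q-1-\log q=8\kappa$. Since $a=1/c$, we get $r=(q+1)/(2c)$ and $F=c(q+1)/(2q)$, which gives (\ref{mean0}).
\end{proof}

The bound on the length of the segment in Theorem~\ref{mean} is proved in Section~\ref{sec-myers}.

\section{Volume Comparisons}\label{sec-vol}

Write the weighted measure in polar coordinates about $p$ as $\A_f(t,\theta)\,dt\,d\theta$, with $\A_f=0$ from the cut point on. Before the cut point, $\partial_t\log\A_f=\nu Y$. Put $S(t)=\int_{S^{n-1}}\A_f(t,\theta)\,d\theta$.

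\begin{proof}[\bf Proof of Theorem \ref{vol}a]
By (\ref{mean-ineq}), $\A_f/\A_*$ is nonincreasing in $t$, and hence so is $S/\A_*$. The two sides of the inequality are the averages of $S/\A_*$ over $[R_1,R]$ and $[r_1,r]$ for the measure $\A_*dt$. Moving the endpoints to the right does not increase such an average.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{vol}b]
Consider a direction whose cut distance exceeds $R$. Use the model $\phi=0$, $y=z=\ct_H$ on $(0,R]$, with the multiplier
\[ w(t)=\sn_H^2(t)\,\big(\ct_H(\max\{t,r\})-\ct_H(R)\big). \]
Then $\rho$ is the indicator function of $[r,R]$, and $w(R)=P(R)=0$. On $[0,r]$, $P$ is a positive multiple of $\sn_H(2t)$. On all of $(0,R]$,
\[
P(t)\le\sn_H(2t)\big(\ct_H(t)-\ct_H(R)\big)=1+\frac{\sn_H(R-2t)}{\sn_H(R)},
\]
with equality on $[r,R]$. In our range of $R$ the last expression decreases in $t$ and is at most $2$. So $P$ rises from $0$ to a maximum of at most $2$ and then falls to $0$. Thus $\int|P'|\le4$, and Lemma~\ref{key} gives $\int_r^R(Y-\ct_H)\le4\kappa$. That is,
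\[ \frac{\A_f(R,\theta)}{\sn_H^\nu(R)}\le e^{4k}\,\frac{\A_f(r,\theta)}{\sn_H^\nu(r)}. \]
This is trivial in the remaining directions, and it holds for every pair of radii in the range. Hence the average of $S/\sn_H^\nu$ over $[r,R]$, for the measure $\sn_H^\nu dt$, is at most $e^{4k}$ times its average over $[0,r]$. The same is then true of its average over $[0,R]$, which is the claim.
\end{proof}

For part c) we need a model whose function $\rho$ is proportional to its own volume. Let $H=0$ and $0<\omega<n/2$. For $t\ge1$ consider the system
\begin{equation}\label{system}
\begin{gathered}
y'=-z^2,\qquad z'=-2z^2(1-U),\qquad U''=\nu yU',\\
y(1)=z(1)=U'(1)/\omega=1,\qquad U(1)=\omega/n .
\end{gathered}
\end{equation}

\begin{lemma}\label{shoot}
There is a first $b>1$ with $y(b)=z(b)$, and $U(b)>1/2$. For some $\omega$ we have $\int_1^b(y-z)=2\kappa$.
\end{lemma}

\begin{proof}
We have $(y-z)'=z^2(1-2U)$, which is positive at $t=1$. As long as $y>z$ we have $0<z<y\le1$, so the solution continues and $U'\ge\omega$. Suppose this lasted forever. Then eventually $U\ge1$, after which $z$ is nondecreasing and $(y-z)'\le-z^2$. This is impossible, so $b$ exists.

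The function $y-z$ decreases somewhere before $b$, and $U$ is increasing. Hence $U(b)>1/2$, and the zero at $b$ is transverse. So $b$ and $I=\int_1^b(y-z)$ depend continuously on $\omega$.

For $\omega=n/2$, the function $y-z$ is negative just after $t=1$. Therefore $b\to1$ and $I\to0$ as $\omega\to n/2$. For $\omega=0$ we have $U=0$ and $y-z=(t-1)/(2t-1)$, so $I\to\infty$ as $\omega\to0$. The intermediate value theorem finishes the proof.
\end{proof}

Fix such an $\omega$. We build a model and a multiplier in three pieces, with $U''=\nu yU'$ and $\rho=U$ throughout.

On $(0,1]$ let $\phi=\kappa$, $y=z=1/t$ and $U=\omega t^n/n$, and put
\[ P=t+\frac{2\omega}{n\nu}(t-t^n),\qquad w=\frac{tP}2. \]
Then $P-w'=U$, $P(1)=1$ and $P'\ge1-2\omega/n>0$.

On $[1,b]$ use (\ref{system}), with $\phi'=z-y$ and $w=1/(2z)$. Then $P=1$ and $P-w'=U$, and $\phi$ decreases from $\kappa$ to $-\kappa$.

For $t\ge b$ let $\phi=-\kappa$ and $y=z=(t-b+1/z(b))^{-1}$. Continue $U$ by $U''=\nu yU'$ and $w$ by $w'=2zw-U$. Then
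\[ (wz^2)'=-Uz^2,\qquad P'=z(P-2U). \]
Since $P(b)=1<2U(b)$ and $U$ increases, $P$ decreases. Since $wz^2=z(b)/2$ at $b$, $\int_b^\infty z^2=z(b)$ and $U>1/2$, the function $w$ has a first zero $T>b$. It is determined by $2\int_b^TUz^2=z(b)$.

We have obtained a model on $(0,T]$ with density $U'/\omega$. It has an adapted multiplier with $\rho=U$ and $w(T)=P(T)=0$. Define
\begin{equation}\label{N}
N=\frac{T\,U'(T)}{U(T)}.
\end{equation}
Theorem~\ref{opt} will show that $N$ does not depend on the choice of $\omega$.

\begin{proof}[\bf Proof of Theorem \ref{vol}c]
In a direction whose cut distance exceeds $T$, Lemma~\ref{key} gives $\int_0^TU(Y-y)\le0$. By Jensen's inequality for the probability measure $U'dt/U(T)$, and Fubini's theorem,
\begin{align}
\int_0^T\frac{\A_f(t,\theta)}{\A_f(T,\theta)}\,dt
&=\int_0^T\frac{U'(t)}{U'(T)}\exp\Big(-\nu\int_t^T(Y-y)\Big)dt\notag\\
&\ge\frac{U(T)}{U'(T)}\exp\Big(-\frac{\nu}{U(T)}\int_0^TU(Y-y)\Big)\ge\frac TN.\label{jensen}
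\end{align}
The hypotheses are scale invariant when $H=0$. Hence $r\A_f(r,\theta)\le N\int_0^r\A_f(t,\theta)dt$ for all $r$ and $\theta$, the inequality being trivial from the cut point on. Integrating in $\theta$ gives $rS(r)\le N\,\vol_f(B(p,r))$, which is the monotonicity.

By part a) the monotonicity also holds with the exponent $N_1$ of Remark~1. The optimality of $N$, proved in Section~\ref{sec-ex}, then gives $N\le N_1<n+4k$.
\end{proof}

\Rk For small $k$ the exponent for balls is strictly better than the one for annuli. Take $\phi=0$, $y=1/t$, $T=1$, $P=2(t-t^n)/\nu$ and $w=tP/2$. Then $\rho=t^n$ and $\int|P'|=4n^{-n/\nu}$. Lemma~\ref{key} and the computation (\ref{jensen}) with $U=t^n$ show that the exponent $n\exp(4kn^{-n/\nu})$ is admissible. Thus $N\le n+4n^{-1/\nu}k+O(k^2)$, whereas $N_1=n+4k+o(k)$.

\section{Myers' Theorem}\label{sec-myers}

\begin{proof}[\bf Proof of Theorem \ref{myers} and of the length bound in Theorem \ref{mean}]
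Let $H=1$, and suppose that the hypotheses of Theorem~\ref{mean} hold along a minimal geodesic of length $D$. Then $m$ is smooth on $(0,D)$. It is the logarithmic derivative of a determinant of Jacobi fields, which vanishes to at most finite order at $D$. So $Y=O(1/(D-t))$ as $t\to D$.

The models of type (v) are restrictions of a single solution on $(0,D)$. Near $D$ it has $y=-\cot(D-t)$, and $w$ is a constant multiple of $\sin^2(D-t)$. Thus the first term of (\ref{stab}) tends to $0$ as $T\to D$. It follows that $Z=z$ on $(0,D)$, which is impossible because $z$ is not $C^1$.

Under the hypotheses of Theorem~\ref{myers}, all distances in $M$ are therefore less than $D$. By completeness $M$ is compact, so its diameter is attained and is less than $D$.
\end{proof}

\Rk Differentiating (\ref{D}) gives
\[
\frac{dD}{d\tau}=\frac{2\sinh^2\tau}{\cosh\tau},\qquad\frac{dD}{d\kappa}=\frac4{\cosh\tau},
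\]
and $D\to\pi$ as $\kappa\to0$. The first formula implies $D<\pi\cosh\tau$. The second then shows that, for every $\kappa>0$,
\[ D<\pi+4\kappa\qquad\text{and}\qquad D^2<\pi^2+8\pi\kappa. \]
So Theorem~\ref{myers} strictly improves the bounds of \cite{WW} and \cite{Tad}. For $\kappa=1$ those bounds are about $7.14$ and $5.92$, while $D$ is about $5.34$.

\section{Examples and Remarks}\label{sec-ex}

We now show that every model is a limit of closed manifolds. We shrink the sphere factor of a warped product to make its tangential curvature large. This device is standard; compare \cite{Lott} and the sharpness examples in \cite{Mil}.

\begin{prop}\label{real}
Given a model on $(0,T]$, there are smooth rotationally symmetric metrics $g_i$ and functions $f_i$ on $S^n$, with poles $p_i$, having the following properties.
\begin{enumerate}
\item $|f_i|\le k$ and $\Ric_{f_i}(\partial_r,\partial_r)\ge\nu H$. If $n\ge3$, then $\Ric_{f_i}\ge\nu H$ in all directions.
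\item The geodesics from $p_i$ minimize beyond time $T$.
\item There are constants $c_i>0$ such that, for $0<r\le T$,
\[
m_{f_i}(r)\to\nu y(r),\qquad c_iS_i(r)\to J(r),\qquad c_i\vol_{f_i}(B(p_i,r))\to\int_0^rJ,
\]
where $S_i(r)$ is the weighted area of the geodesic sphere.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Smoothing.} Continuing $\phi$ as a constant, extend the model to $(0,T']$ for some $T'>T$. Fix a small $\delta\in(0,T'-T)$. Redefine $\phi$ to be constant for $t\le\delta$ and for $t\ge T'$. Then continue $y$ from $[\delta,T']$, by the model equation, to an interval $[t_-,t_+]=[\delta-\eta,T'+\eta]$ with $0<\eta<\delta$ small.

Mollify $\phi$ at a scale less than $\eta/2$. The resulting functions are bounded by $\kappa$ and constant near $t_\pm$. Their derivatives are uniformly bounded and converge to $\phi'$ almost everywhere. By Gronwall's inequality, the corresponding solutions with value $y(\delta)$ at $\delta$ converge to $y$ uniformly on $[t_-,t_+]$.

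We may therefore work with a smooth pair, still called $(\phi,y)$. Define $u>0$ by $u'/u=z$, normalized by $(ue^{-\phi})^\nu=J$ at $\delta$. Then
\begin{equation}\label{u}
u''=(\phi''-H)u .
\end{equation}

\emph{Closing the ends.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $t\ge t_+$ keep $\phi$ constant and extend $u$ smoothly by
\[ u''=-Ku,\qquad K(t)=H+\lambda^2\chi(\lambda(t-t_+)). \]
As $\lambda\to\infty$, the function $u(t_++x/\lambda)/u(t_+)$ converges locally in $C^1$ to the solution of $v''=-\chi v$, $v(0)=1$, $v'(0)=0$. This solution has a first zero, which is simple and is at least $\pi/2>1$ by Sturm comparison.

So for large $\lambda$, the function $u$ has a first zero at distance $O(1/\lambda)$ from $t_+$. It is bounded up to that zero, independently of $\lambda$, and $K$ is constant near the zero. The value of $|u'|$ at the zero is continuous in $\lambda$ and tends to infinity. For each small $\eps>0$ we can thus choose $\lambda$ so that this value is $1/\eps$, with $\lambda\to\infty$ as $\eps\to0$. Treat $t\le t_-$ in the same way, with the same $\eps$. Then
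\[ g=dt^2+\eps^2u^2g_{S^{n-1}},\qquad f=\nu\phi \]
are smooth on $S^n$, because near each pole $g$ has constant curvature and $f$ is constant.

\emph{Curvature.} The tensor $\Ric_f$ is diagonal, with radial and tangential eigenvalues
\[
\nu\Big(\phi''-\frac{u''}u\Big)\qquad\text{and}\qquad-\frac{u''}u+(n-2)\frac{\eps^{-2}-u'^2}{u^2}+\nu\phi'\frac{u'}u .
\]
On $[t_-,t_+]$ the first equals $\nu H$ by (\ref{u}). If $n\ge3$, the second tends to infinity there, uniformly, as $\eps\to0$.

On the two caps the first equals $\nu K\ge\nu H$. Also $(u'^2+Ku^2)'=K'u^2$, so $u'^2+Ku^2$ is nondecreasing toward the pole, where it equals $\eps^{-2}$. Hence $\eps^{-2}-u'^2\ge Ku^2$, and the second eigenvalue is at least $\nu K$ as well.

\emph{The limit.} Let $p$ be the pole at the left end, at parameter $t_0$. Then $d(p,\cdot)=t-t_0$. On $[t_-,t_+]$ we have $m_f=\nu y(t)$. The weighted area of the level $t$ is $|S^{n-1}|\,\eps^\nu(ue^{-\phi})^\nu$. After division by $|S^{n-1}|\eps^\nu$, the volume of the caps tends to $0$ with $\eps$.

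Let $\eps$, the mollification scale, $\eta$ and $\delta$ tend to $0$, in that order. Then $t_0\to0$, and a diagonal sequence has the stated properties.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{opt}]
Part a) follows from (\ref{mean-ineq}) and Propositions \ref{models} and \ref{real}. Letting $T\to D$ gives the statement about diameters.

Suppose $\mathcal B$ can replace $\A_*$. Comparing thin annuli shows that $S_i/\mathcal B$ is nonincreasing in our examples. So $m_{f_i}\le\mathcal B'/\mathcal B$, and part a) gives $\mathcal B'/\mathcal B\ge\nu\mu_H$.

Suppose $N'$ can replace $N$. Apply Proposition~\ref{real} to the model defining (\ref{N}). We get $TS_i(T)\le N'\vol_{f_i}(B(p_i,T))$, and in the limit $N\le N'$.

It remains to treat $e^{4k}$. Fix $R$ and $0<\eps<1$, put $L=e^{2\kappa/\eps}$, and let $r<R/L$ be small. Take
\[
\phi=\kappa\ \text{ on }[0,r],\qquad\phi=\kappa-\eps\log(t/r)\ \text{ on }[r,Lr],\qquad\phi=-\kappa\ \text{ on }[Lr,R],
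\]
with $y=\ct_H$ on $(0,r]$. On $[r,Lr]$ the function $\xi=ty-1$ satisfies
\[ t\xi'=2\eps-\xi-(\xi-\eps)^2-Ht^2. \]
If $H=0$, then $\xi(r)=0$ and $0<\xi<2\eps$ on $(r,Lr]$. Dividing the equation by $t$ and integrating, we get
\[
\int_r^{Lr}\Big(y-\frac1t\Big)dt\ge(2\eps-\eps^2)\log L-2\eps=4\kappa-(2\kappa+2)\eps .
\]
For general $H$, rescaling by $1/r$ replaces $H$ by $Hr^2$. So for small $r$, continuous dependence gives
\[ y(Lr)>\ct_H(Lr),\qquad\int_r^{Lr}(y-\ct_H)\ge4\kappa-(2\kappa+3)\eps. \]
After time $Lr$, the functions $y$ and $\ct_H$ solve the same equation. Hence $y$ exists up to $R$ and stays above $\ct_H$. Thus $J=\sn_H^\nu$ on $(0,r]$, and $J\ge e^{4k-\nu(2\kappa+3)\eps}\sn_H^\nu$ on $[Lr,R]$. Now apply Proposition~\ref{real}, and let $r\to0$ and then $\eps\to0$.
\end{proof}

For balls with $H=0$, parts b) and c) of Theorem~\ref{vol} are sharp in the two limits $R/r\to\infty$ and $R/r\to1$. For any fixed radii and any $H$, the best constant is the value of a one-dimensional problem. Given a smooth $\phi:[0,R]\to[-\kappa,\kappa]$, let $u$ solve (\ref{u}) with $u(0)=0$ and $u'(0)=1$. Put $J_\phi=(ue^{-\phi})^\nu$ up to the first positive zero of $u$, and $J_\phi=0$ afterwards.

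\begin{prop}\label{tworadii}
For $0<r<R$, under the hypotheses of Theorem~\ref{vol},
\[
\sup\frac{\vol_f(B(p,R))}{\vol_f(B(p,r))}=\sup_\phi\frac{\int_0^RJ_\phi}{\int_0^rJ_\phi}.
\]
For $n\ge3$ the supremum is unchanged if we require $\Ric_f\ge(n-1)H$ in all directions.
\end{prop}

\begin{proof}
Before the first zero of $u$, the functions $\phi$ and $y=u'/u-\phi'$ form a model. So Proposition~\ref{real} shows that the left side is at least the right side.

Conversely, along each geodesic from $p$ take $\phi=\Phi$ and $w=u^2$ in Lemma~\ref{key}. This gives $Y\le y$. Hence the cut point comes no later than the zero of $u$, and $\A_f/J_\Phi$ is nonincreasing. It follows that
\[ \int_0^R\A_f\,dt\le\frac{\int_0^RJ_\Phi}{\int_0^rJ_\Phi}\int_0^r\A_f\,dt. \]
Bound the quotient by the supremum and integrate in $\theta$.
\end{proof}

We have not evaluated this supremum in closed form.

Finally, the restriction $n\ge3$ in the diameter statement of Theorem~\ref{opt} is necessary. Let $M$ be a surface with Gauss curvature $K$, $\Ric_f\ge1$ and $|f|\le k$. Taking the trace gives $K+\frac12\Delta f\ge1$. So the complete metric $e^{-f}g$ has curvature $e^f(K+\frac12\Delta f)\ge e^{-k}$. The classical Myers' theorem for this metric yields $\diam_M\le\pi e^k$. For small $k$ this is less than $D=\pi+4k+o(k)$. The following problem therefore remains open.

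\begin{ques}
What is the supremum of the diameters of closed surfaces with $\Ric_f\ge1$ and $|f|\le k$?
\end{ques}

\end{document}
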